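\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CY}{\mathcal Y}
\newcommand{\FK}{\mathfrak K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\pp}{\mathsf p}
\newcommand{\ep}{\varepsilon}
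\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}

\title{All the exact relations for Green's functions in linear PDE:\\ completeness, and its failure in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Milton and Onofrei showed that the Green's function of the equations $J=LE-h$ satisfies linear identities, whatever the geometry, when $L(x)$ takes values in a manifold associated with an associative multialgebra. We ask for all identities, linear or not. Fix any bounded, uniformly coercive set of materials, not necessarily self-adjoint, and any finite list of linear measurements of the Green's operator. We give an explicit linear space that contains the results of the measurements for every geometry. We prove that the results have nonempty interior in this space, so that there are no further identities, for static equations in every odd dimension $d\ge3$, and for lossy waves with an isotropic reference material in every dimension $d\geq 2$. For static equations the statement is false in every even dimension. For symmetric scalar conductivity it fails exactly when $d=2$ and all the materials have the same determinant. We also show that the algebraic condition of Milton and Onofrei is necessary, in even dimensions as well as odd.
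\end{abstract}

\section{Introduction}

Conduction, elasticity, piezoelectricity and time-harmonic waves in lossy media can all be described by equations of the form
\begin{equation}\label{eq:main}
J(x)=L(x)E(x)-h(x),\qquad E\in\CE,\quad J\in\CJ,\qquad x\in\R^d .
\end{equation}
Here $L(x)$ contains the material moduli, $h$ is a source, and the orthogonal spaces $\CE$ and $\CJ$ express the differential constraints. In conduction, for instance, $\CE$ consists of gradients and $\CJ$ of divergence-free fields. The Green's operator $G$ is defined by $E=Gh$.

Milton and Onofrei \cite{MO} found that for special sets of materials $G$ satisfies identities that do not depend on how the materials are arranged. Their central theorem, recalled in Section 2, gives a sufficient algebraic condition and produces linear identities. It does not say whether the condition is necessary, whether there are other linear identities, or whether there are nonlinear ones.

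To make these questions precise, fix a set $U$ of materials, a body $\Omega$, and a material $L_0\in U$ that fills the exterior of $\Omega$. Fix also $N$ linear measurements of the response. These might be values of the Green's function at exterior points, multipole moments, or averages of interior fields. As the arrangement of the materials in $\Omega$ varies, the results sweep out a set $\CY\subset\R^N$. An exact identity is an equation that holds on $\CY$. We prove the following.

\begin{enumerate}
\item The theorem of \cite{MO} holds without self-adjointness and without its auxiliary coercivity hypothesis (Theorem \ref{thm:direct}). For the static and wave equations defined in Section 3, its algebraic condition is also necessary (Proposition \ref{prop:converse}).
\item For these equations the kernel satisfies finer linear relations. They link its values at $(x,y)$ and $(y,x)$, and they depend on $x-y$ (Theorem \ref{thm:central}(a)).
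\item \emph{These relations are complete.} The set $\CY$ has nonempty interior in the linear space that they define. This holds for every $U$, $\Omega$ and list of measurements, for static equations in odd dimensions and for lossy waves with isotropic $L_0$ in all dimensions $d\ge2$ (Theorem \ref{thm:central}(b)). It is our main result.
\item For static equations, completeness fails in every even dimension (Theorem \ref{thm:even}). For symmetric scalar conductivity we determine exactly when it fails (Theorems \ref{thm:cond} and \ref{thm:even}).
\end{enumerate}

The difficulty in the third result is that the linearization at the homogeneous medium is in general not onto. The missing directions appear only at higher orders of multiple scattering, and these contributions might be functions of the lower-order ones. In even dimensions they sometimes are. We expand the Jacobian determinant of the measurements in the contrast. Its Taylor coefficients are sums over forests of scattering paths, and we show that different forests cannot cancel. Lamination and Brouwer's theorem then pass from continuously varying coefficients to media built from $U$ alone.

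\section{A brief review of exact relations}

Let $\CT$ be the finite-dimensional space in which the fields take values. Let $\Gamma$ be the Green's operator of the homogeneous medium $L_0$, with symbol $\Gamma(k)$, and let $M$ be a constant linear map on $\CT$. Put
\begin{equation}\label{eq:defs}
D=L-L_0,\qquad W_M(L)=(I+DM)^{-1}D,\qquad \Psi=M-\Gamma,\qquad T=D-DGD .
\end{equation}
If $h=-Ds$, then $Ts=J-L_0E$ is the polarization field. Operators act on matrix-valued fields column by column. A subspace $\CK$ of linear maps on $\CT$ is an \emph{associative multialgebra} if
\begin{equation}\label{eq:alg}
\CK\,\Psi(k)\,\CK\subset\CK\quad\text{for all }k.
\end{equation}
When $\Psi(k)$ is not real, we read this in the complexification of $\CK$.

Theorem 4.1 of \cite{MO} reads as follows. Let $L$ and $L_0$ be self-adjoint, bounded and coercive, let $M\ge0$, and let $W_M(L(x))\in\CK$, with $\CK$ satisfying \eqref{eq:alg}. Assume also that $W_M^{-1}(\lambda W_M(L))$ is bounded and coercive for $0\le\lambda\le1$, which is shown there to hold if $ML_0M\le M$. If a matrix-valued source $\mathbb S$ satisfies $\CK\,\mathbb S(x)\subset\CK$, then $T\mathbb S$ takes values in $\CK$. The pointwise statement $T(x,y)\in\CK$ is discussed in \cite[Section 5]{MO} for smooth coefficients and smoothed sources.

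The theorem comes from the theory of composites. The map $W_M$ turns lamination into averaging \cite{M90}, and Grabovsky \cite{G98} used this to derive necessary conditions for exact relations between effective moduli. Grabovsky, Milton and Sage \cite{GMS} obtained the sufficient condition \eqref{eq:alg} by a series expansion and analytic continuation. We use their method for the inclusions in Theorems \ref{thm:direct} and \ref{thm:central}(a). See \cite{G16} for a full account, \cite{G12,G18} for relations that hold only for laminates, and \cite{GM} for recent applications to differential inclusions.

In inverse problems, finitely many measurements are usually studied for injectivity, as in \cite{AS}. Our question is one of surjectivity. Closest in method are the constructions of invisible perturbations in \cite{BCN,CHS}. They combine a surjective linearization at the homogeneous medium with a fixed point argument, for particular scalar equations with continuously adjustable coefficients. The planar identity in Section 7 is a classical relation among Grunsky coefficients \cite{Du}. Conformal maps and Grunsky coefficients have been used to study the polarization tensors of planar inclusions in \cite{KLL,CHKL}.

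\section{Functional framework}

Throughout, $d\ge2$ and $\CT$ is a real inner product space. Complex fields are split into real and imaginary parts. We have $\CH=L^2(\R^d;\CT)=\CE\oplus\CJ$, and the orthogonal projection $\Gamma_1$ onto $\CE$ is a Fourier multiplier. For $\alpha>0$ let
\[
\CL_\alpha=\{L:\ E\cdot LE\ge\alpha(|E|^2+|LE|^2)\text{ for all }E\in\CT\}.
\]
Every bounded, uniformly coercive set of tensors lies in some $\CL_\alpha$. No symmetry is assumed.

Let $L_0\in\CL_\alpha$, and let $L$ be measurable with values in $\CL_\alpha$. By the Lax--Milgram lemma, $G=(\Gamma_1L\Gamma_1)^{-1}\Gamma_1$ exists and $\|G\|\le1/\alpha$, the inverse being taken on $\CE$. The resolvent identity $\Gamma-G=\Gamma DG=GD\Gamma$ gives
\begin{equation}\label{eq:res}
(I+D\Gamma)^{-1}=I-DG,\qquad T=(I+D\Gamma)^{-1}D,\qquad G=\Gamma-\Gamma T\Gamma .
\end{equation}
If $K(x)=W_M(L(x))$, then $(I+DM)(I-K\Psi)=I+D\Gamma$. Hence, for bounded $K$,
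\begin{equation}\label{eq:TK}
(I-K\Psi)^{-1}=(I-DG)(I+DM),\qquad T=T(K):=(I-K\Psi)^{-1}K .
\end{equation}
The ranges of $\Gamma(k)$ and $I-L_0\Gamma(k)$ are orthogonal, so
\begin{equation}\label{eq:GLG}
\Gamma(k)^*=\Gamma(k)^*L_0\Gamma(k).
\end{equation}

The next lemma is a form of the lamination formula of \cite{M90}.

\begin{lemma}\label{lem:convex}
Suppose $M^T=M^TL_0M$. Then $W_M$ is defined on $\CL_\alpha$, and $\CC=W_M(\CL_\alpha)$ is a compact convex set containing $0$. The operators $(I-K\Psi)^{-1}$ exist and are uniformly bounded for measurable $K$ with values in $\CC$.
\end{lemma}

\begin{proof}
Put $P=J-L_0E$ and $Q=E+MP$, so that $E=Q-MP$ and $J=L_0Q+(I-L_0M)P$. By hypothesis, $E\cdot J$ is affine in $P$ for fixed $Q$, and vanishes when $Q=0$. So the cone $E\cdot J\ge\alpha(|E|^2+|J|^2)$ has convex sections $Q=\text{const}$, and it meets the subspaces $Q=0$ and $E=0$ only at the origin. A subspace of dimension $\dim\CT$ in the cone is therefore both a graph $J=LE$, with $L\in\CL_\alpha$, and a graph $P=KQ$, with $K=W_M(L)$. Thus $\CC$ is the set of $K$ whose graph lies in the cone, and this set is convex. It is compact because $\CL_\alpha$ is. The bound follows from \eqref{eq:TK}.
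\end{proof}

Except in Theorem \ref{thm:direct}, we work with one of two classes of equations.
\begin{itemize}
\item[(S)] \emph{Static equations.} For $k\ne0$ the symbol $\Gamma(k)$ is real and real-analytic, and $\Gamma(tk)=\Gamma(k)$ for real $t\neq0$.
\item[(W)] \emph{Lossy waves.} The symbol is a matrix polynomial in $k$ divided by a finite product $\prod_j(|k|^2+\kappa_j^2)$, with $\operatorname{Re}\kappa_j>0$.
\end{itemize}
Class (S) contains all real homogeneous differential constraints of constant rank, with any $L_0$. Class (W) contains lossy acoustics, electrodynamics and elastodynamics when $L_0$ is isotropic; the other materials are arbitrary. The appendix gives the details.

In both classes we fix a unit vector $n$ and take $M=\lim_{t\to\infty}\Gamma(tn)$. The following standard facts are proved in the appendix.

\begin{lemma}\label{lem:kernel}
Assume {\rm(S)} or {\rm(W)}.
\begin{enumerate}
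\item[(i)] $M$ is real, $M^T=M^TL_0M$, and $\Psi(k+tn)\to0$ as $|t|\to\infty$, uniformly for bounded $k$.
\item[(ii)] Away from the origin, $\Psi$ has a real-analytic convolution kernel $\psi(w)$. The complexification of $\CA=\Span\{\psi(w):w\ne0\}$ is the span of the $\Psi(k)$.
\item[(iii)] In case {\rm(S)}, $\psi(tw)=|t|^{-d}\psi(w)$ for real $t\ne0$. In case {\rm(W)}, each entry of $\psi(w)$ is a combination of the functions $u_j(|w|^2)$ and $u_j'(|w|^2)$, with coefficients that are polynomials in $w$ and $|w|^{-2}$. Here $u_j(\rho)$ is the Bessel function $\mathrm K_0(\kappa_j\sqrt\rho)$ for even $d$, and $e^{-\kappa_j\sqrt\rho}$ for odd $d$.
\item[(iv)] There are bounded even scalar functions $h_\ep$, compactly supported in $\R^d\setminus\{0\}$, such that the convolutions $\Psi_\ep$ with $h_\ep\psi$ are uniformly bounded on $\CH$ and converge strongly to $\Psi$.
\end{enumerate}
\end{lemma}

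Now fix any set $U\subset\CL_\alpha$ containing $L_0$, and any measurable set $\Omega\subset\R^d$ of positive measure. We allow $\Omega=\R^d$. A \emph{medium} is a measurable field $L$ with values in $U$ that equals $L_0$ outside $\Omega$. Let
\[
\CV=\Span W_M(U),\qquad \CK_U=\Span\{V_0A_1V_1\cdots A_rV_r:\ r\ge0,\ V_i\in\CV,\ A_i\in\CA\}.
\]
Thus $\CK_U$ is the smallest subspace that contains $W_M(U)$ and satisfies \eqref{eq:alg}.

\begin{definition}
For $z\ne0$, let $\hK(z)\subset\CK_U\times\CK_U$ be the span of the pairs
\begin{equation}\label{eq:pair}
\bigl(V_0\psi(w_1)V_1\cdots\psi(w_r)V_r,\ \ V_r\psi(-w_r)\cdots V_1\psi(-w_1)V_0\bigr),
\end{equation}
where $r\ge1$, $V_i\in\CV$, $w_i\neq0$ and $w_1+\dots+w_r=z$. Let $\FK$ be the space of operators
\[
g\mapsto V(x)g(x)+\int X(x,y)g(y)\,dy .
\]
Here $V\in L^\infty(\Omega;\CV)$, the kernel $X$ is bounded and vanishes off $\Omega\times\Omega$ and for large $|x-y|$, and
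\[
(X(x,y),X(y,x))\in\hK(x-y)\quad\text{a.e.}
\]
\end{definition}

\begin{definition}
A \emph{measurement} is a map $\ell=(\ell_1,\dots,\ell_N)$ on bounded operators whose components are finite sums $\ell_i(X)=\sum_j\langle f_{ij},Xg_{ij}\rangle$, with $f_{ij},g_{ij}\in\CH$. We write $\CY_\ell\subset\R^N$ for the set of values $\ell(T)$ over all media. For a matrix $A$, we write $\ell(x,y)[A]\in\R^N$ for the vector with components $\sum_jf_{ij}(x)\cdot Ag_{ij}(y)$.
\end{definition}

\section{The central theorem}

We first remove the auxiliary hypotheses from the theorem of \cite{MO}. Here the symbol $\Gamma_1(k)$ and the matrix $M$ are arbitrary.

\begin{theorem}\label{thm:direct}
Let $L_0$ and $L(x)$ lie in $\CL_\alpha$. Suppose that $W_M(L(x))$ is defined and belongs to a subspace $\CK$ satisfying \eqref{eq:alg}. If $\mathbb S$ is square integrable and $\CK\,\mathbb S(x)\subset\CK$ a.e., then $T\mathbb S$ takes values in $\CK$ a.e.
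\end{theorem}

\begin{proof}
Complexify $\CT$ and $\CK$. Fix a wave vector $k_0$, and put $M'=\Gamma(k_0)$ and $\Psi'=M'-\Gamma$. By \eqref{eq:GLG}, Lemma \ref{lem:convex} applies to $M'$ on the complexification, regarded as a real space. With $K=W_M(L)$ we have
\[
K':=W_{M'}(L)=(I-K\Psi(k_0))^{-1}K .
\]
The inverse is a polynomial in $K\Psi(k_0)$, so $K'(x)\in\CK$. Since $\Psi'(k)=\Psi(k)-\Psi(k_0)$, the operator $K'\Psi'$ preserves $\CK$-valued fields. So $(I-\lambda K'\Psi')^{-1}\lambda K'\mathbb S$ is $\CK$-valued for small $\lambda$, by the Neumann series. By Lemma \ref{lem:convex} it is analytic on $0\le\lambda\le1$, and at $\lambda=1$ it equals $T\mathbb S$.
\end{proof}

Our central theorem sharpens this conclusion and shows that nothing can be added to it.

\begin{theorem}\label{thm:central}
\begin{enumerate}
\item[(a)] Assume {\rm(S)} or {\rm(W)}. Suppose a functional $X\mapsto\sum_j\langle f_j,Xg_j\rangle$, with $\sum_j\|f_j\|\|g_j\|<\infty$, vanishes on $\FK$. Then it vanishes at $T$ for every medium. In particular, $\CY_\ell\subset\ell(\FK)$ for every measurement $\ell$.
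\item[(b)] Assume {\rm(S)} with $d$ odd, or {\rm(W)} with any $d\ge2$. Then for every measurement $\ell$, the set $\CY_\ell$ has nonempty interior in the linear space $\ell(\FK)$. Moreover, every point of $\CY_\ell$ is a limit of interior points.
\end{enumerate}
\end{theorem}

Under the hypotheses of (b), a real-analytic function on $\R^N$ that vanishes on $\CY_\ell$ therefore vanishes on all of $\ell(\FK)$.

\begin{proof}[Proof of part (a)]
Let $K=W_M(L)$. We claim that $(K\Psi_\ep)^rK\in\FK$. For $r=0$ this is clear. For $r\ge1$, since $h_\ep$ is even, the values of the kernel at $(x,y)$ and $(y,x)$ form an integral of pairs \eqref{eq:pair} with $z=x-y$, against the scalar weight $\prod_ih_\ep(w_i)$. This proves the claim.

These operators are uniformly bounded in $\ep$ and converge strongly to $(K\Psi)^rK$. So the functional vanishes at $(K\Psi)^rK$ for every $r$, and hence at $T(\lambda K)$ for small $\lambda$. By Lemma \ref{lem:convex}, $T(\lambda K)$ is analytic on $0\le\lambda\le1$.
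\end{proof}

Part (b) needs three lemmas. The first two hold under (S) or (W) in any dimension.

\subsection{Lamination}

Let $V_j=W_M(L_j)$, with $L_1,\dots,L_p\in U$. Let $\Theta$ be the open convex set of $\theta\in L^\infty(\Omega;\R^p)$ such that $\operatorname{ess\,inf}\theta_j>0$ for each $j$ and $\operatorname{ess\,sup}\sum_j\theta_j<1$. For $\theta\in L^\infty(\Omega;\R^p)$ put $K_\theta=\sum_j\theta_jV_j$. If $\theta\in\overline\Theta$, this field takes values in $\CC$.

For $\theta\in\Theta$ define a medium as follows. Place $L_j$ at those $x\in\Omega$ where the fractional part of $n\cdot x/\ep$ lies in $[\sum_{i<j}\theta_i(x),\sum_{i\le j}\theta_i(x))$, and place $L_0$ elsewhere. Let $K_{\theta,\ep}$ be its image under $W_M$.

\begin{lemma}\label{lem:lam}
Let $B\subset\Theta$ be a compact subset of a finite-dimensional space of simple functions, and let $\ell$ be a measurement. Then $\ell(T(K_{\theta,\ep}))$ is continuous in $\theta\in B$, and tends to $\ell(T(K_\theta))$ uniformly on $B$ as $\ep\to0$.
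\end{lemma}

\begin{proof}
The functions in $B$ are constant on the sets $\Omega_a$ of one finite partition of $\Omega$. If $\theta'\to\theta$ in $B$, then $K_{\theta',\ep}\to K_{\theta,\ep}$ boundedly a.e., and so strongly as operators. Continuity follows from the uniform bound in Lemma \ref{lem:convex}.

Let $\chi$ be $1$-periodic, with mean zero and $|\chi|\le1$, and let $Q\in\CH$. Then $\chi(n\cdot x/\ep)Q$ tends to zero weakly, and its image under $\Psi$ tends to zero strongly, both uniformly in $\chi$. Indeed, by density we may assume that $\widehat Q$ is supported in a ball $|k|\le R$. The Fourier transform of the product is then supported in the balls of radius $R$ about the points $2\pi jn/\ep$, $j\in\mathbb Z\setminus\{0\}$. These balls go to infinity, and $\Psi$ tends uniformly to zero on them by Lemma \ref{lem:kernel}(i). The convergence is also uniform for $Q$ in compact sets.

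Fix $g\in\CH$ and put $Q_\theta=g+\Psi T(K_\theta)g$, so that $T(K_\theta)g=K_\theta Q_\theta$. Applying $I-K_{\theta,\ep}\Psi$ to both sides verifies that
\[
T(K_{\theta,\ep})g=K_{\theta,\ep}Q_\theta+T(K_{\theta,\ep})\Psi(K_{\theta,\ep}-K_\theta)Q_\theta .
\]
The difference $K_{\theta,\ep}-K_\theta$ is a finite sum of terms $\chi(n\cdot x/\ep)1_{\Omega_a}V_j$ with $\chi$ as above, and the $Q_\theta$ form a compact set. So the last term tends to zero strongly, and the first tends weakly to $K_\theta Q_\theta$, uniformly on $B$.
\end{proof}

\subsection{The forest identity}

Let $m\ge N$, let $V_1,\dots,V_m\in\CV$ be arbitrary, and let $z_1,\dots,z_m\in\Omega$ be distinct. To a sequence of distinct indices $(i_0,\dots,i_r)$ attach the vector
\[
\ell(z_{i_0},z_{i_r})\bigl[V_{i_0}\psi(z_{i_0}-z_{i_1})V_{i_1}\cdots\psi(z_{i_{r-1}}-z_{i_r})V_{i_r}\bigr]\in\R^N .
\]
For an undirected path $\pp$, let $v(\pp)$ be the sum of these vectors over its orientations. There are two orientations, unless $\pp$ is a single vertex.

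A \emph{forest} is a graph $\gamma$ on $\{1,\dots,m\}$ whose components are $N$ paths $\pp_1,\dots,\pp_N$, with $i\in\pp_i$ for each $i\le N$. It is determined by its $m-N$ edges. Put
\[
\Delta_\gamma(z_1,\dots,z_m)=\det\bigl(v(\pp_1),\dots,v(\pp_N)\bigr).
\]

\begin{lemma}\label{lem:forest}
Suppose $\CY_\ell$ is not contained in the closure of its interior in $\R^N$. Then for all $m\ge N$ and all $V_1,\dots,V_m\in\CV$,
\begin{equation}\label{eq:forest}
\sum_\gamma\Delta_\gamma=0\quad\text{a.e. on }\Omega^m .
\end{equation}
\end{lemma}

\begin{proof}
Suppose \eqref{eq:forest} fails. Then there are bounded measurable sets $\Omega_1,\dots,\Omega_m\subset\Omega$, at positive distances from one another, such that the integral of $\sum_\gamma\Delta_\gamma$ over $\prod_i\Omega_i$ is not zero. Put $H_i=1_{\Omega_i}V_i$ and
\[
\CF(K)=\ell(T(K)),\qquad \Jac(K)=\det\bigl(\CF'(K)H_1,\dots,\CF'(K)H_N\bigr).
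\]
Both functions are analytic on the open set of $K\in L^\infty(\Omega;\CV)$ for which $I-K\Psi$ is invertible.

Near zero, $\CF(K)=\sum_r\ell((K\Psi)^rK)$. So the mixed derivative of $\CF$ at $0$ in the directions $H_i$, $i\in S$, is the sum of $\ell(H_{i_0}\Psi H_{i_1}\cdots\Psi H_{i_r})$ over all orderings of $S$. The supports are separated, so this equals the integral over $\prod_{i\in S}\Omega_i$ of the sum of $v(\pp)$ over all paths with vertex set $S$. By the product rule,
\[
\partial_{H_{N+1}}\cdots\partial_{H_m}\Jac(0)=\int_{\prod_i\Omega_i}\sum_\gamma\Delta_\gamma\ne0 .
\]
Hence $\Jac$ does not vanish identically near $0$.

Take any medium, with $K=W_M(L)$, and let $\delta>0$. Choose a finite $\delta$-net in $W_M(U)$ that spans $\CV$, and use it to define $\Theta$ and $K_\theta$. The linear map $\theta\mapsto K_\theta$ is onto $L^\infty(\Omega;\CV)$. The function $\Jac(K_\theta)$ is analytic on a connected neighborhood of $\overline\Theta$, which contains $0$. It is therefore nonzero on a dense open subset of $\Theta$. So there is a simple $\theta\in\Theta$ with $\Jac(K_\theta)\ne0$ and $\|K_\theta-K\|_\infty<2\delta$. As $\delta\to0$ we have $\CF(K_\theta)\to\CF(K)$. It remains to show that $\CF(K_\theta)$ is an interior point of $\CY_\ell$.

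Choose simple functions $\eta_i$ with $K_{\eta_i}=H_i$. For small $t\in\R^N$ put $\theta(t)=\theta+\sum_it_i\eta_i$ and
\[
\Phi(t)=\CF(K_{\theta(t)}),\qquad \Phi_\ep(t)=\CF(K_{\theta(t),\ep})\in\CY_\ell .
\]
After an affine change of coordinates in the target, $\Phi(t)=t+o(|t|)$. By Lemma \ref{lem:lam}, for suitable $\rho>0$ and $\ep>0$ the map $\Phi_\ep$ is continuous and satisfies $|\Phi_\ep(t)-t|\le\rho/2$ on the ball $|t|\le\rho$. If $|y|\le\rho/2$, the map $t\mapsto t-\Phi_\ep(t)+y$ sends this ball to itself. By Brouwer's theorem, $y$ is a value of $\Phi_\ep$.

Thus every point of $\CY_\ell$ is a limit of interior points, contrary to the hypothesis.
\end{proof}

\subsection{Different forests cannot cancel}

The test fields $f_{ij},g_{ij}$ are only measurable. The following observation replaces them by analytic functions. Let $\CO$ be a ring of complex-valued functions that contains the constants, each function being real-analytic on the complement of a finite subset of $\R^d$. Since $d\ge2$, a nonzero element of $\CO$ is nonzero a.e. So the measurable functions on $\Omega$, modulo null sets, form a vector space over the fraction field of $\CO$. Choosing a basis of a finite-dimensional subspace and clearing denominators, we obtain:
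\begin{itemize}
\item[$(*)$] Any finitely many measurable functions on $\Omega$ are $\CO$-linear combinations of measurable functions $c_1,\dots,c_q$ that are linearly independent over $\CO$.
\end{itemize}

Call a function on $\Omega\times\Omega$ \emph{separable} if it is a finite sum of products $a(x)b(y)$ of measurable functions.

\begin{lemma}\label{lem:sep}
Assume {\rm(S)} with $d$ odd, or {\rm(W)}. Let each $\psi_i(w)$ be an entry of $\psi(w)$ or of $\psi(-w)$. If $A_i$ and $B$ are separable and
\[
\sum_iA_i(x,y)\psi_i(x-y)=B(x,y)\quad\text{a.e. on }\Omega\times\Omega,
\]
then $B=0$ a.e.
\end{lemma}

\begin{proof}
In case (S), let $\CO$ consist of all functions that are real-analytic off a finite set. In case (W), let $\CO$ be generated by the polynomials and by the functions
\[
|x-a|^{-2},\qquad u_j(|x-a|^2),\qquad u_j'(|x-a|^2),\qquad a\in\R^d .
\]
In both cases $\psi_i(\cdot-y)\in\CO$ for every $y$.

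Apply $(*)$ to the functions of $x$ that occur in $A_i$ and $B$. This gives $A_i=\sum_sc_s(x)A_{is}(x,y)$ and $B=\sum_sc_s(x)B_s(x,y)$, where $A_{is}(\cdot,y)$ and $B_s(\cdot,y)$ belong to $\CO$. They are analytic off a finite set $Z$ independent of $y$. In case (W) we take $Z$ to contain all the centers $a$ that occur in them. By the independence of the $c_s$, for a.e.\ $y\in\Omega\setminus Z$ and every $s$,
\begin{equation}\label{eq:sepan}
\sum_iA_{is}(x,y)\psi_i(x-y)=B_s(x,y)\qquad\text{for all }x\notin Z\cup\{y\}.
\end{equation}
Fix such $y$ and $s$. We must show that $B_s(\cdot,y)=0$.

\emph{Case {\rm(S)}, $d$ odd.} On a line $x=y+t\omega$, equation \eqref{eq:sepan} reads $|t|^{-d}a(t)=b(t)$, with $a$ and $b$ analytic near $t=0$. So $a=t^db$ for $t>0$ and $a=-t^db$ for $t<0$. Hence $b=0$. This holds for every direction $\omega$, so the Taylor series of $B_s(\cdot,y)$ at $y$ vanishes, and $B_s(\cdot,y)=0$.

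\emph{Case {\rm(W)}.} Suppose $B_s(x_0,y)\ne0$ for some $x_0\notin Z\cup\{y\}$. Choose a unit vector $\omega$ that is not parallel to $x_0-y$ and is not orthogonal to any $a-y$ with $a\in Z$. Put $\rho_a(t)=|x_0+t\omega-a|^2$. The quadratic $\rho_y$ has a simple nonreal zero $t_0$, and $t_0$ is not a zero of any $\rho_a$ with $a\in Z$.

The function $u_j$ solves $4\rho u''+\beta u'=\kappa_j^2u$, with $\beta=4$ for even $d$ and $\beta=2$ for odd $d$. As $u$ ranges over the solutions of this equation, the functions $u(\rho_a(t))$ are the solutions of a second-order equation $\mathcal D_{j,a}\varphi=0$ with coefficients in $\C(t)$. Let $\F$ be the field of germs at $t=0$ generated over $\C(t)$ by all these solutions and their derivatives, for all $j$ and all $a\in Z$. It is a Picard--Vessiot extension of $\C(t)$, so the elements fixed by its differential Galois group are exactly those of $\C(t)$ \cite[Chapter 1]{PS}. Along a fixed path from $0$ to $t_0$ that avoids the zeros of the $\rho_a$, every element of $\F$ continues to a function meromorphic at $t_0$.

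We claim that $\mathcal D_{j,y}$ is irreducible over $\F$. Otherwise it has a nonzero solution $\varphi=u(\rho_y)$ with $\varphi'/\varphi\in\F$. Then $\varphi'/\varphi$ is single-valued near $t_0$, so $u$ is an eigenvector of the monodromy about $\rho=0$. For even $d$, this makes $u$ a multiple of the Bessel function $\mathrm I_0(\kappa_j\sqrt\rho)$. For odd $d$, it makes $u$ a multiple of $\cosh(\kappa_j\sqrt\rho)$ or $\sinh(\kappa_j\sqrt\rho)$. So the Riccati equation of $\mathcal D_{j,y}$ has at most two solutions in $\F$. The Galois group permutes them, so they are algebraic over $\C(t)$. But in each of the three cases $\varphi'/\varphi$ is meromorphic on $\C$ with infinitely many poles. This contradiction proves the claim.

Put $\varphi_j=u_j(\rho_y)$. By the claim, $\F\varphi_j+\F\varphi_j'$ is a simple differential module of dimension two over $\F$. Restrict \eqref{eq:sepan} to the line and divide by its right side. By Lemma \ref{lem:kernel}(iii), we find that $1$ belongs to $\sum_j(\F\varphi_j+\F\varphi_j')$. But a sum of simple modules of dimension two cannot contain the one-dimensional submodule $\F\cdot1$. Hence $B_s(\cdot,y)=0$.
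\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}(b)]
By part (a) we may discard components of $\ell$ until $\ell(\FK)=\R^N$. Suppose the conclusion fails. Then \eqref{eq:forest} holds.

Consider any family of forests for which the sum of the $\Delta_\gamma$ vanishes a.e. Choose a pair $\{i,j\}$ and fix all the variables except $z_i$ and $z_j$. If $\{i,j\}$ is not an edge of $\gamma$, then $\Delta_\gamma$ is separable in $(z_i,z_j)$. If it is an edge, then $\Delta_\gamma$ is a combination of entries of $\psi(\pm(z_i-z_j))$ with separable coefficients. By Lemma \ref{lem:sep} and Fubini's theorem, the sums over these two subfamilies vanish separately. Applying this to each pair in turn, we get
\begin{equation}\label{eq:each}
\Delta_\gamma=0\quad\text{a.e., for every forest }\gamma .
\end{equation}

Fix the end points $x_i,y_i\in\Omega$ of the paths. Then $\Delta_\gamma$ is analytic in the interior points, on the connected open set where consecutive points differ. So for almost every choice of end points it vanishes on all of that set. We need only countably many choices of the path lengths and of the $V_i$ from a basis of $\CV$. By multilinearity, for a.e.\ $(x_1,y_1,\dots,x_N,y_N)$ we obtain $\det(\xi_1,\dots,\xi_N)=0$ whenever each $\xi_i$ has one of the forms
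\[
\ell(x_i,x_i)[V],\quad V\in\CV,\qquad\text{or}\qquad \ell(x_i,y_i)[X]+\ell(y_i,x_i)[X'],\quad (X,X')\in\hK(x_i-y_i).
\]
On the other hand, the value of $\ell$ at an element of $\FK$ is
\begin{equation}\label{eq:ellK}
\int\ell(x,x)[V(x)]\,dx+\frac12\iint\Bigl(\ell(x,y)[X(x,y)]+\ell(y,x)[X(y,x)]\Bigr)dx\,dy .
\end{equation}
Integrating the determinant, we find that any $N$ vectors in $\ell(\FK)$ are linearly dependent. This contradicts $\ell(\FK)=\R^N$.
\end{proof}

\section{Exact identities satisfied by the Green's function}

\subsection{Pointwise identities}

The space $\hK(z)$ is spanned by the pairs \eqref{eq:pair} with $w_1,\dots,w_{r-1}$ fixed and $w_r=z-\sum_{i<r}w_i$. Each of these is analytic in $z$ off one point. So, off a closed null set, $\hK(z)$ has constant dimension and forms an analytic vector bundle. A smooth, compactly supported section of its annihilator, as a function of $(x,y)$, defines a functional of the kind in Theorem \ref{thm:central}(a), since smooth compactly supported kernels are of trace class. It follows that
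\[
(T(x,y),T(y,x))\in\hK(x-y)\subset\CK_U\times\CK_U
\]
a.e.\ on any symmetric open set where the kernel of $T$ is a locally integrable function. No smoothing of the source is needed.

The inclusion $\hK(z)\subset\CK_U\times\CK_U$ can be far from equality. In the example of Theorem \ref{thm:even}(ii), which makes sense in any dimension, $\hK(z)$ has dimension $1$ while $\CK_U$ has dimension $d(d+1)/2$.

In case (S), only short products can depend on $z$. If $r\ge d$ and $\omega_1,\dots,\omega_r$ are generic, we can write $z=\sum_it_i\omega_i$ with all $t_i\ne0$. By homogeneity, continuity and multilinearity,
\begin{equation}\label{eq:long}
(V_0A_1V_1\cdots A_rV_r,\ V_rA_r\cdots V_1A_1V_0)\in\hK(z)\qquad\text{for } r\ge d,\ V_i\in\CV,\ A_i\in\CA .
\end{equation}
For example, suppose the materials are self-adjoint and the products in $\CK_U\CA\CK_U$ span $\CK_U$. Then $\hK(z)=\{(X,X^T):X\in\CK_U\}$. For such materials, in odd dimensions, every exact identity follows from reciprocity and the relation $T(x,y)\in\CK_U$ of \cite{MO}.

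\subsection{The converse of the theorem of Milton and Onofrei}

\begin{proposition}\label{prop:converse}
Assume {\rm(S)} or {\rm(W)}, with any $d\ge2$. Let $\CK$ be a subspace. The fields $T(\phi I)$ take values in $\CK$, for all media and all scalar $\phi\in L^2$, if and only if $\CK\supset\CK_U$.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:direct}. For necessity, let $\lambda$ be a linear functional that annihilates $\CK$. For scalar $\phi,\phi'\in L^2$, the measurement $\ell(X)=\lambda(\int\phi'X(\phi I))$ has $\CY_\ell=\{0\}$. So \eqref{eq:forest} holds with $N=1$. Taking $m=1$ shows that $\lambda$ annihilates $\CV$.

Next let $\phi'$ and $\phi$ be the indicator functions of two disjoint bounded subsets of $\Omega$. Choose these so that they and the rest of $\Omega$ have positive measure. Place $z_0$ in the first set, $z_r$ in the second, and $z_1,\dots,z_{r-1}$ in the rest of $\Omega$. Then \eqref{eq:forest} becomes
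\begin{equation}\label{eq:perm}
\sum_\tau\lambda\bigl(V_0\psi(z_0-z_{\tau(1)})V_{\tau(1)}\cdots V_{\tau(r-1)}\psi(z_{\tau(r-1)}-z_r)V_r\bigr)=0,
\end{equation}
where $\tau$ runs over the permutations of $\{1,\dots,r-1\}$. By analyticity this holds for all distinct points of $\R^d$.

In case (W), each term vanishes by the argument leading to \eqref{eq:each}. In case (S), if $r\ge2$, put $z_1=z_0-t\omega_1$, multiply by $t^d$ and let $t\downarrow0$. Only the terms with $\tau(1)=1$ survive. They give \eqref{eq:perm} with one point fewer, and with $V_0\psi(\omega_1)V_1$ in place of $V_0$. Repeat this step. In both cases we obtain $\lambda(V_0\psi(\omega_1)V_1\cdots\psi(\omega_r)V_r)=0$ for all nonzero $\omega_i$. Hence $\lambda$ annihilates $\CK_U$.
\end{proof}

\subsection{Boundary field equalities}

By \eqref{eq:res},
\[
\langle f,Gg\rangle=\langle f,\Gamma g\rangle-\langle\Gamma^*f,T\Gamma g\rangle .
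\]
So any finite list of matrix elements of $G$ is, up to known constants, a measurement of $T$. For bounded $\Omega$ this includes the values of the Green's function at distinct points outside $\overline\Omega$. Sources outside the body are what generate the boundary field equalities of \cite[Section 7]{MO}. Theorem \ref{thm:central}(b) thus lists all the identities among finitely many such experiments.

The last section of \cite{MO} asks whether another reference material could give new constraints on $G$. When $\Omega=\R^d$, the set of Green's operators does not depend on the choice of $L_0\in U$. Any one choice to which Theorem \ref{thm:central}(b) applies therefore already gives every identity among finitely many matrix elements of $G$.

\section{Conductivity in all dimensions}

Let $\CT=\R^d$, let $\CE$ consist of gradients, and let $U$ contain at least two conductivities, all symmetric. After a linear change of variables we may take $L_0=I$. Then $M=nn^T$ and
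\begin{equation}\label{eq:psic}
\psi(w)=c\,\frac{d\,ww^T-|w|^2I}{|w|^{d+2}},\qquad c=\frac1{|S^{d-1}|}.
\end{equation}
The space $\CA$ consists of the symmetric trace-free matrices. Let $\CR\subset\R^d$ be the sum of the ranges of $\sigma-I$, $\sigma\in U$. It is also the sum of the ranges of the elements of $\CV$. By \eqref{eq:defs}, $T$ is a self-adjoint operator on $L^2(\Omega;\CR)$ and vanishes on the orthogonal complement. With one exception, it satisfies no other identity.

\begin{theorem}\label{thm:cond}
Let $d\ge2$. If $d=2$, assume that $\det\sigma\ne1$ for some $\sigma\in U$. Let $f_1,\dots,f_p\in L^2(\Omega;\CR)$ be linearly independent. As the medium varies, the matrices $(\langle f_i,Tf_j\rangle)$ form a set with nonempty interior in the space of symmetric $p\times p$ matrices.
\end{theorem}

\begin{proof}
Let $\ell(X)=(\langle f_i,Xf_j\rangle)_{i\le j}$, so that $N=p(p+1)/2$. The kernels with values in $\CR\otimes\CR$ and $X(y,x)=X(x,y)^T$, bounded and with bounded support in $\Omega\times\Omega$, are mapped by $\ell$ onto $\R^N$.

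\emph{Step 1: products along null vectors.} Fix a nonzero $V\in\CV$. If $d=2$, a direct computation gives $\tr W_M(\sigma)=(\det\sigma-1)/(n\cdot\sigma n)$, so we may also require $\tr V\ne0$.

Let $C=\{w\in\C^d:w\cdot w=0\}$, where the dot product is bilinear. For $d\ge3$ this cone is irreducible, and we use the single \emph{pattern} $(C_1,\dots,C_r)=(C,\dots,C)$ with $r=d$. For $d=2$ it consists of the lines spanned by $\nu=(1,i)$ and $\bar\nu$, and we use the four patterns of length $r=2$ or $3$ in which these lines alternate. Consider the matrices
\begin{equation}\label{eq:null}
X=V'w_1w_1^TVw_2w_2^T\cdots Vw_rw_r^TV''=\Bigl(\prod_{i<r}w_i\cdot Vw_{i+1}\Bigr)(V'w_1)(V''w_r)^T,
\end{equation}
with $V',V''\in\CV$, $w_i\in C_i$ and $\sum_iw_i=z$. We claim that for each real $z\ne0$ they span the complexification of $\CR\otimes\CR$.

If $d\ge3$, generic $\omega_1,\dots,\omega_d\in C$ form a basis in which all coordinates $t_i$ of $z$ are nonzero, and they satisfy $\omega_i\cdot V\omega_{i+1}\ne0$. Indeed, each requirement is a nonempty Zariski-open condition, because $C$ spans $\C^d$. Taking $w_i=t_i\omega_i$, we obtain nonzero multiples of $(V'\omega_1)(V''\omega_d)^T$, and these span. If $d=2$, we have $z=a\nu+\bar a\bar\nu$ with $a\ne0$, and $\nu\cdot V\bar\nu=\tr V\ne0$. The four patterns then give nonzero multiples of $(V'\omega)(V''\omega')^T$ for all $\omega,\omega'\in\{\nu,\bar\nu\}$. This proves the claim.

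\emph{Step 2: odd $d$.} For $w\in C$, the matrix $ww^T$ lies in the complexification of $\CA$. By \eqref{eq:long} and Step 1, $\hK(z)=\{(X,X^T):X\in\CR\otimes\CR\}$. So $\ell(\FK)=\R^N$, and Theorem \ref{thm:central}(b) applies.

\emph{Step 3: even $d$.} Now $\psi$ is rational. Suppose the conclusion fails, so that \eqref{eq:forest} holds. Let $\CO$ be generated by the polynomials and the functions $|x-a|^{-2}$, $a\in\R^d$. Apply $(*)$ to the function $1$, the components of the $f_i$, and the products of two components. Substituting the resulting expansions at every vertex gives
\[
\Delta_\gamma=\sum_{s_1,\dots,s_m}c_{s_1}(z_1)\cdots c_{s_m}(z_m)\,\Delta_\gamma^s(z),
\]
where each $\Delta^s_\gamma$ is rational and belongs to $\CO$ in each variable separately. Using the independence of the $c_s$ in one variable after another, we get $\sum_\gamma\Delta_\gamma^s=0$ for every $s$. This is an identity of rational functions on $(\C^d)^m$.

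Let $\gamma_0$ be a forest in which each path is assigned a pattern of its own length, and carries matrices as in \eqref{eq:null}. Let $\Sigma\subset(\C^d)^m$ be the set on which the step $w_e$ along each edge $e$ of $\gamma_0$ lies in its assigned cone. It is isomorphic to a product of cones and copies of $\C^d$, so it is irreducible.

No denominator $(z_i-a)\cdot(z_i-a)$ vanishes identically on $\Sigma$, since each path can be translated freely. The same is true of $(z_i-z_j)\cdot(z_i-z_j)$ when $\{i,j\}$ is not an edge of $\gamma_0$. If $i$ and $j$ lie in different paths, translate one path. If they lie in the same path, set to zero all the steps between them except two consecutive ones $w,w'$, and note that $w\cdot w'$ is not identically zero.

Multiply the identity by $\prod_{e\in\gamma_0}(w_e\cdot w_e)^{d/2+1}$ and restrict it to $\Sigma$. Every other forest has the same number of edges as $\gamma_0$, so it omits an edge of $\gamma_0$ and drops out. By \eqref{eq:psic}, what remains says that $\Delta^s_{\gamma_0}$, with each $\psi(w_e)$ replaced by $w_ew_e^T$, vanishes on $\Sigma$.

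At an interior vertex of a path, this expression has the factor $a_{s_i}(z_i)$, where $1=\sum_sa_sc_s$. Choose $s_i$ with $a_{s_i}\ne0$ and divide by that factor. The result is a polynomial in the interior points, so it vanishes at every point of $\Sigma$ whose end points are real and avoid a finite set. Now multiply by the functions $c_{s_i}$ at the end points and sum over their indices. By Step 1 and multilinearity, for a.e.\ $(x_1,y_1,\dots,x_N,y_N)\in\Omega^{2N}$,
\[
\det\bigl(\ell(x_i,y_i)[X_i]+\ell(y_i,x_i)[X_i^T]\bigr)_{i=1}^N=0\qquad\text{for all }X_1,\dots,X_N\in\CR\otimes\CR .
\]
Integrating as in \eqref{eq:ellK} contradicts the first paragraph of the proof.
\end{proof}

For example, take two distinct isotropic phases and a bounded open set $\Omega$, in any dimension $d\ge2$. Let the $f_i$ be gradients of harmonic polynomials. The theorem says that finitely many generalized polarization tensors of a measurable inclusion satisfy no identity other than symmetry.

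\section{Nonlinear identities in even dimensions}

\begin{theorem}\label{thm:even}
Let $\Omega$ be bounded and open. In each of the following static problems there is a measurement $\ell$ such that $\CY_\ell$ has empty interior in its own affine hull.
\begin{enumerate}
\item[(i)] Planar conductivity with $L_0=I$, where $U\ne\{I\}$ consists of symmetric matrices of determinant $1$.
\item[(ii)] In any even dimension, the problem with three potentials, $\CT=\R^3\otimes\R^d$, and two materials $L_0=I$ and $L_1=(I+\mathsf N)\otimes I$. Here $\mathsf N$ is the $3\times3$ matrix with ones on the superdiagonal and zeros elsewhere.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\zeta=x_1+ix_2$, extend $T$ complex-linearly, and define
\[
t_{jk}=\int_\Omega\nabla\zeta^j\cdot T(1_\Omega\nabla\zeta^k)\,dx .
\]
We show that every medium satisfies
\begin{equation}\label{eq:grunsky}
8\pi t_{31}-6\pi t_{22}=3\,t_{11}^2 .
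\end{equation}

We have $T(1_\Omega\nabla\zeta^k)=(\sigma-I)\nabla u_k$, where $\nabla\cdot\sigma\nabla u_k=0$ and $\nabla(u_k-\zeta^k)\in L^2$. Let $\mu=(\sigma_{22}-\sigma_{11}-2i\sigma_{12})/(2+\tr\sigma)$. We use two standard facts \cite[Chapters 5 and 16]{AIM}. Since $\det\sigma=1$, every $W^{1,2}_{\rm loc}$ solution of $\bar\partial f=\mu\,\partial f$ solves the conductivity equation. And there is a continuous such solution with
\[
f=\zeta+b_1\zeta^{-1}+b_2\zeta^{-2}+b_3\zeta^{-3}+\cdots\quad\text{near infinity}.
\]
The function $f^2$ solves the same Beltrami equation. So $u_1=f$ and $u_2=f^2$, up to constants.

Green's formula on a large disk gives $t_{jk}=\oint(\zeta^j\partial_ru_k-u_k\partial_r\zeta^j)\,ds$. This is $-4\pi j$ times the coefficient of $\zeta^{-j}$ in $u_k$. Hence
\[
t_{11}=-4\pi b_1,\qquad t_{31}=-12\pi b_3,\qquad t_{22}=-8\pi(2b_3+b_1^2),
\]
and \eqref{eq:grunsky} follows.

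For the homogeneous medium $b_1=0$. For a disk of radius $\rho$ made of a second material, $b_1=\mu\rho^2\ne0$. So the measurement $\ell=(t_{11},\,8\pi t_{31}-6\pi t_{22})\in\C^2$ takes more than one value. Its values lie on a parabola, which contains no line segment.

(ii) The tensor $L_1$ is coercive, since the symmetric part of $I+\mathsf N$ has eigenvalues $1$ and $1\pm2^{-1/2}$. Let $\chi$ be the indicator function of the second material, and let $\Gamma_c$ be the projection onto gradients. Since $\mathsf N^3=0$, formula \eqref{eq:res} gives
\[
T=\mathsf N\otimes\chi-\mathsf N^2\otimes\chi\Gamma_c\chi .
\]
The first term lets us measure the moments $a_0,a_1,a_2,a_3$ of $\chi$ against $1,x_1,x_2,x_1x_2$. Since $d$ is even, $|x-y|^{d+2}$ is a polynomial, and so is separable. Pairing it with the $(1,2)$ entry of the kernel of $-\chi\Gamma_c\chi$ is therefore a measurement. By \eqref{eq:psic} its value is
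\[
a_4=cd\iint\chi(x)\chi(y)(x_1-y_1)(x_2-y_2)\,dx\,dy=2cd\,(a_0a_3-a_1a_2).
\]
Take $\ell=(a_0,\dots,a_4)$. The affine hull of $\CY_\ell$ projects onto the space $\R^4$ of the first four coordinates, because the four monomials are linearly independent on $\Omega$. If $\CY_\ell$ had an interior point in its hull, the whole hull would lie in this quadric. Then $a_0a_3-a_1a_2$ would be an affine function on $\R^4$, which it is not.
\end{proof}

Case (i) is the setting of Dykhne's exact relation \cite{Dy}, the basic example in \cite{MO}. So even in that example the linear relations do not exhaust the exact identities.

\section{Conclusions}

For static equations in odd dimensions, and for lossy waves with an isotropic reference material, the exact identities among finitely many linear measurements of the Green's operator are now all known. They are the linear relations that define $\FK$. For static equations this statement holds in a given dimension $d\ge2$ if and only if $d$ is odd. For symmetric scalar conductivity the only exception is the planar case of constant determinant.

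We have not classified the additional identities of general static systems in even dimensions, such as planar elasticity. Nor have we proved completeness for waves when every material in $U$ is anisotropic. Finally, our results concern equalities only, and do not describe the inequalities that bound $\CY_\ell$.

\section*{Appendix: the equations of classes (S) and (W), and their kernels}

Suppose the Fourier components of the fields in $\CE$ range over the image of a matrix polynomial $B(k)$. Then
\[
\Gamma(k)=B(k)\,[B(k)^*L_0B(k)]^{-1}B(k)^*,
\]
with the inverse taken on the range of $B(k)^*$. If $B$ is real, homogeneous and of constant rank for $k\ne0$, we are in class (S). The same holds for constraints given by the kernel of such a matrix, and for direct sums of these. This covers conduction, elasticity, plates and their coupled versions.

For acoustics, electrodynamics and elastodynamics, the field $E$ is $(\nabla u,u)$, $(\nabla\times e,e)$ and $((\nabla u+\nabla u^T)/2,u)$, respectively; see the appendix of \cite{MO}. In lossy media the tensor $L$ becomes coercive after multiplication by a constant phase. For isotropic $L_0$, the matrix $B^*L_0B$ is
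\[
a|k|^2+b,\qquad a(|k|^2I-kk^T)+bI,\qquad \mu|k|^2I+(\lambda+\mu)kk^T+bI,
\]
where $a$, $b$, $\mu$ and $\lambda+2\mu$ have positive real parts. The determinants are constant multiples of products of factors $|k|^2+\kappa^2$ with $\operatorname{Re}\kappa>0$. Splitting the fields into real and imaginary parts adds the conjugate factors. So these equations are in class (W).

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Put $\Gamma^0(k)=\lim_{t\to\infty}\Gamma(tk)$. In case (S), $\Gamma^0=\Gamma$. In case (W), $\Gamma$ is bounded, so the degree of the numerator is at most that of the denominator. Hence $\Gamma^0$ exists, and is rational, even and homogeneous of degree zero. It is real because $\Gamma(-k)=\overline{\Gamma(k)}$. For large $|k|$, the difference $\Gamma-\Gamma^0$ is a symbol of order $-1$. Statement (i) follows from these facts and \eqref{eq:GLG}.

By \cite[Chapters II and III]{St}, the multiplier $M-\Gamma^0$ has kernel $A_0\delta+\mathrm{p.v.}\,\psi^0$. Here $A_0$ is a constant matrix, and $\psi^0$ is even, homogeneous of degree $-d$, and has mean zero on the unit sphere. Its truncations define uniformly bounded operators that converge strongly. On the sphere, the spherical harmonic components of $\psi^0$ and $\Gamma^0$ differ by factors of polynomial growth in the degree. Exponential decay of the components is therefore preserved, and $\psi^0$ is real-analytic. In case (S), $\psi=\psi^0$.

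In case (W), expand the reciprocal of the denominator in partial fractions in $|k|^2$. The kernel of $(|k|^2+\kappa^2)^{-l}$ is a multiple of $|w|^{l-d/2}\mathrm K_{l-d/2}(\kappa|w|)$. The recurrences for Bessel functions then give (iii), and show that $\psi$ is analytic off the origin and decays exponentially. Since $\Gamma-\Gamma^0$ has order $-1$, the difference $\psi-\psi^0$ is integrable near the origin, and $\Psi$ has kernel $A_0\delta+\mathrm{p.v.}\,\psi$.

A linear functional annihilates all the $\psi(w)$ if and only if it is constant on the $\Psi(k)$. By (i), the constant must then be zero. This proves (ii).

The same argument, applied to $M-\Gamma^0$, shows that $A_0$ lies in the span of the values of $\psi^0$. So $A_0=\int\varrho\,\psi^0$ for some bounded even function $\varrho$ with compact support away from the origin. Put
\[
h_\ep(w)=1_{\{\ep<|w|<1/\ep\}}+\varrho(w/\ep).
\]
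The first term gives the truncated singular integrals. The second gives the kernel $\ep^{-d}(\varrho\psi^0)(w/\ep)$, up to an error that tends to zero in $L^1$. Convolution with this kernel converges strongly to $A_0$. This proves (iv).
\end{proof}

\end{document}
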